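\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Quantum Instanton Bundles over Classical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum principal bundles over an ordinary, undeformed manifold are
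considered, with no assumption of local triviality. The classical
$SU(2)$-bundles that survive the passage to $SU_q(2)$ are determined. They
are those for which the base is a union of two open sets, the structure
group reducing to the maximal torus over the first and to its normalizer
over the second. This condition is independent of $q$. It is shown to hold
for all bundles in dimensions up to eleven, and to fail for the Hopf bundle
over a large quaternionic projective space. In particular, $SU_q(2)$-bundles
of every instanton number over the classical four-sphere are constructed. In
dimension four the existence theorem is extended to all simply connected
simple groups. An invariant not determined by the associated vector bundles
is introduced, and all its values are realized.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\DJ ur\dj evi\'c built his theory of quantum principal bundles in two stages.
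In \cite{D1} the base is an ordinary manifold, the structure group is a
compact quantum group, and bundles are locally trivial. The outcome is a
rigidity theorem: such bundles correspond to classical bundles for the group
of classical points. For $SU_q(2)$ with $0<q<1$ this group is the circle.
Hence the fundamental associated vector bundle is a sum of two line bundles,
and over $S^4$ every nonzero instanton sector is lost. The $q$-deformed
instanton bundles of \cite{Pf,BCT,LPR} avoid this by deforming the sphere
together with the group.

In \cite{D2}, as in \cite{BM}, local triviality is replaced by freeness of
the action, so as to admit quantum base spaces. The resulting definition
still applies to a classical base. There it differs from the first one in an
essential respect: functions on the base commute with each other, but they
need not commute with functions on the total space.

We determine how much of the classical topology is regained in this way. The
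main result, Theorem~\ref{thm:main}, is the following.

\smallskip
\noindent\emph{Let $E$ be an $SU(2)$-vector bundle over a closed manifold
$M$, and let $0<q<1$. Then $E$ is the fundamental associated bundle of a
quantum principal $SU_q(2)$-bundle over $M$ if and only if $M=U\cup U'$,
where $U$ and $U'$ are open and the structure group of $E$ reduces to the
maximal torus over $U$ and to its normalizer over $U'$. In this case the
classical bundle is the member $q=1$ of a smooth family of quantum principal
bundles, all with base algebra $C^\infty(M)$.}

\smallskip
Thus a quantum structure group is compatible with a classical space-time and
an arbitrary instanton number. It is not compatible with arbitrary topology,
but no obstruction appears below dimension twelve.

Section 2 translates the problem into one about vector bundles carrying a
second action of the functions on the base.

In Section 3 we attach to each quantum bundle of rank two a section of a
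classical bundle with fibre $S^2*\RP^2$. This proves that the condition is
necessary, and gives a new invariant.

Section 4 contains the construction. The quantum bundle is abelian outside a
thin wall. Inside the wall the left action of functions is given by a
Hermitian matrix whose eigenvalues meet along a monopole locus. The key fact
is that the structure is smooth across this locus, although the eigenvectors
are not.

In Section 5 the condition is verified for all bundles in dimensions at most
$11$, and is shown to fail over $\HP^n$ for large $n$. The second statement
uses the generalized Sullivan conjecture. We also show that, over a manifold
of dimension at most $4$, every principal bundle for a simply connected
simple compact group has a quantum counterpart.

Section 6 gives the instanton bundles over $S^4$ in closed form, exhibits a
nontrivial bundle with trivial associated vector bundles, and records what
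is borrowed from earlier work and what is left open. An appendix recalls how
a bundle is rebuilt from its associated bimodules.

\section{Preparatory Material}

Throughout, $M$ is a closed smooth manifold and $\V=C^\infty(M,\C)$. We write
$$q=e^{-h},\qquad h\geq0,\qquad \delta=q+q^{-1}=2\cosh h.$$
The group $SU_q(2)$ is that of \cite{W}, and $u$ is its fundamental
representation. Let $G$ be a compact quantum group with Hopf $*$-algebra $\A$.

\begin{defn}[{\cite[Definition 3.1]{D2}}]
A \emph{quantum principal $G$-bundle} over $M$ is a unital $*$-algebra
$\B\supseteq\V$ with a $*$-coaction $F\colon\B\to\B\otimes\A$ whose fixed-point
algebra is $\V$, such that $b'\otimes b\mapsto b'F(b)$ maps $\B\otimes\B$ onto
$\B\otimes\A$.
\end{defn}

All bundles in this paper are also \emph{positive}: the Haar average of
$b^*b$ is a nonnegative function for each $b\in\B$.

\begin{defn}
A \emph{smooth bimodule} $X=(E,\varphi)$ consists of a Hermitian vector
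bundle $E$ over $M$ and a unital $*$-homomorphism
$\varphi\colon\V\to\Gamma(\End E)$. We identify $X$ with $\Gamma(E)$, with
$\V$ acting on the right by multiplication and on the left through $\varphi$.
\end{defn}

Smooth bimodules form a tensor $*$-category under $\otimes=\otimes_\V$, with
inner products
$\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle
=\langle\eta,\varphi(\langle\xi,\xi'\rangle)\eta'\rangle$.
Direct sums exist and projections split. The characters of $\V$ are the points
of $M$, so each fibre has a finite orthogonal decomposition
$$E_y=\bigoplus_x E(x,y),\qquad \varphi(f)=f(x)\ \text{ on } E(x,y).$$
For a second smooth bimodule $X'$, the fibres of $X\otimes X'$ are
\begin{equation}\label{fibre}
(X\otimes X')_y=\bigoplus_x E_x\otimes E'(x,y),\qquad
(\xi\otimes\eta)(y)=\sum_x\xi(x)\otimes\eta(y)_x ,
\end{equation}
where $\eta(y)_x$ is the component of $\eta(y)$ in $E'(x,y)$.

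Each finite-dimensional unitary representation $\alpha$ of $G$ has an
associated bimodule $X_\alpha$, formed by the $\alpha$-multiplets in $\B$.
The next statement is a known form of Tannaka duality \cite{D3,N}. Its
adaptation to smooth functions is explained in the appendix.

\begin{pro}\label{pro:tannaka}
For a quantum principal $G$-bundle over $M$, the assignment
$\alpha\mapsto X_\alpha$ is a unitary tensor functor from $\Rep G$ to smooth
bimodules. Every such functor comes from a quantum principal $G$-bundle.
\end{pro}

The vector bundle underlying $X_\alpha$ is called the \emph{associated vector
bundle}. For $\alpha=u$ it is called \emph{fundamental}.

\begin{defn}
A \emph{$q$-solution} is a smooth bimodule $X$ with a morphism
$R\colon\V\to X\otimes X$ such that
$$R^*R=\delta,\qquad (R^*\otimes1)(1\otimes R)=-1.$$
\end{defn}

The category $\Rep SU_q(2)$ is the Temperley--Lieb category, freely generated
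by such a pair; see \cite[Section 1]{DY}. Hence every $SU_q(2)$-bundle gives
a $q$-solution with $X=X_u$, and every $q$-solution arises in this way.

We identify $R$ with the section $R(1)$. By \eqref{fibre}, a smooth section
$R$ defines a $q$-solution precisely when, at each point $y$,
\begin{gather}
R(y)=\sum_xR(x,y),\qquad R(x,y)\in E(y,x)\otimes E(x,y),\qquad
\|R(y)\|^2=\delta,\label{sol1}\\
\bigl(R(y,x)^*\otimes1\bigr)\bigl(\xi\otimes R(x,y)\bigr)=-\xi
\qquad\text{for }\xi\in E(x,y).\label{sol2}
\end{gather}

Let $E$ have rank two. We denote by $\fa$ the bundle of traceless Hermitian
endomorphisms of $E$, normed so that $a^2=|a|^2$. An $SU(2)$-structure on $E$
is given by a section $\epsilon=v_1\otimes v_2-v_2\otimes v_1$, where
$v_1,v_2$ runs through special unitary frames. A reduction to the maximal
torus is the same as a unit section of $\fa$. A reduction to its normalizer
is the same as a line subbundle of $\fa$.

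For a unit vector $n\in\fa$, choose the frame so that $nv_1=v_1$, and put
\begin{equation}\label{Rn}
R_n=e^{-h/2}v_1\otimes v_2-e^{h/2}v_2\otimes v_1 .
\end{equation}
If $n$ is a unit section, then $\varphi(f)=f$ and $R=R_n$ form a
$q$-solution. We call it the \emph{central solution} defined by $n$.

\begin{defn}
A \emph{deformation} of an $SU(2)$-vector bundle $E$ is a family
$(\varphi_h,R_h)$ of $e^{-h}$-solutions on $E$, depending smoothly on
$h\geq0$, with $\varphi_0(f)=f$ and $R_0=\epsilon$.
\end{defn}

\begin{lem}\label{lem:assoc}
For each member of a deformation of $E$, the vector bundle associated with
the $(k+1)$-dimensional irreducible representation is isomorphic to the
symmetric power $S^kE$.
\end{lem}
\begin{proof}
Treat $h$ as a central variable. Then $X^{\otimes k}$ is a vector bundle over
$M\times[0,\infty)$. The Jones--Wenzl projection is a polynomial in $R$ and
$R^*$ with coefficients smooth in $h$, so its image is again a vector bundle.
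At $h=0$ this image is $S^kE$.
\end{proof}

\section{The Characteristic Section}

Let $(X,R)$ be a $q$-solution with $h>0$. Regard $R(x,y)$ as a matrix. Its
squared singular values, for all $x$, will be called the \emph{weights} at
$y$, following \cite{DY}.

\begin{lem}\label{lem:weights}
\emph{(i)} The spaces $E(x,y)$ and $E(y,x)$ have the same dimension, and the
singular values of $R(x,y)$ and $R(y,x)$ are mutually inverse.

\emph{(ii)} If $E$ has constant rank $k$, then $k\geq2$ and
$\delta\geq2\sqrt{k-1}$. In particular, $k=2$ whenever $q>\sqrt2-1$.
\end{lem}
\begin{proof}
In orthonormal bases \eqref{sol2} reads $\overline{R(y,x)}R(x,y)=-1$, and the
same holds with $x$ and $y$ exchanged. This gives (i).

There are $k$ weights at each point, and their sum is $\delta$. The set of
all weights at all points is closed under inversion, so $k=1$ is impossible.
If $w$ is the supremum of this set, then every weight is at least $1/w$.
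Hence $\delta\geq w+(k-1)/w\geq2\sqrt{k-1}$.
\end{proof}

From now on $E$ has rank two. Let $Z\subseteq M$ be the closed set of points
at which all the operators $\varphi(f)$ are scalar.

\begin{lem}\label{lem:Z}
\emph{(i)} Over $M\setminus Z$ the traceless parts of the operators
$\varphi(f)$, with $f$ real, span a smooth line subbundle of $\fa$.

\emph{(ii)} For $y\in Z$ let $W(y)\in\End E_y$ be the partial trace of
$R(y)R(y)^*$ over the first factor. Then $W(y)=e^{hn_Z(y)}$, where $n_Z$ is a
continuous unit section of $\fa$ over $Z$.
\end{lem}
\begin{proof}
Commuting traceless Hermitian $2\times2$ matrices are proportional, which
gives (i).

Let $y\in Z$, so that $E_y=E(x,y)$ for a single $x$. By
Lemma~\ref{lem:weights} we have $E_x=E(y,x)$. If $w_1,w_2$ are the weights at
$y$, then the weights at $x$ are their inverses. Hence
$$w_1+w_2=\delta=w_1^{-1}+w_2^{-1},$$
so that $w_1w_2=1$ and $\{w_1,w_2\}=\{e^h,e^{-h}\}$. These are the eigenvalues
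of $W(y)$. Finally, write $R=\sum_j\xi_j\otimes\eta_j$. On $Z$ we have
$$W=\tfrac12\sum_{jk}\tr\varphi\bigl(\langle\xi_k,\xi_j\rangle\bigr)\,
\eta_j\eta_k^*,$$
which is continuous.
\end{proof}

Let $Y(E)$ be the bundle of pairs $(a,\pm b)$, where $a,b\in\fa_y$ are not
both zero, taken up to a common positive factor. Its fibre is the join
$$Y=S^2*\RP^2\cong\Sigma^3\RP^2.$$
A section gives a unit vector field on the open set $\{a\neq0\}$ and a line
field on the open set $\{b\neq0\}$. Conversely, such fields on two open sets
covering $M$ give a section, by a partition of unity.

\begin{defn}
Choose a continuous section $a$ of $\fa$ which on $Z$ is a positive multiple
of $n_Z$. Choose a continuous field $\pm b$ which vanishes exactly on $Z$ and
spans the line of Lemma~\ref{lem:Z}(i) elsewhere. The homotopy class
$\sigma(X,R)$ of the section $(a,\pm b)$ of $Y(E)$ is the
\emph{characteristic section} of the solution.
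\end{defn}

Such choices exist, by Tietze's theorem for $a$ and by taking $|b|$ to be the
distance to $Z$. They form a convex set, so the class is well defined. The
construction applies unchanged to a \emph{concordance}, that is, a
$q$-solution over $M\times[0,1]$ in which the second coordinate acts in the
same way from both sides. Hence $\sigma$ is a concordance invariant.

If $\V$ is central in $\B$, then $Z=M$, and $n_Z$ splits $E$ into two line
bundles. This recovers the conclusion of \cite{D1} recalled in the
introduction.

\section{Construction of Deformations}

Fix an $SU(2)$-vector bundle $E$ and a homotopy class $\sigma$ of sections of
$Y(E)$. We shall construct a deformation with characteristic section $\sigma$.

\subsection{A Normal Form}

\begin{lem}\label{lem:normal}
The class $\sigma$ has a representative $(a,\pm\chi d)$ with the following
properties.

\emph{(i)} The section $a$ is smooth. The vectors $\pm d$ are the unit vectors
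of a smooth line field $\ell$ over an open set $U'$. The function
$\chi\geq0$ is smooth, with compact support in $U'$. We have $|a|=1$ near the
set $\{\chi=0\}$.

\emph{(ii)} There are a hypersurface $\Sigma$, closed in $U'$, and a function
$\rho\in C_c^\infty(\Sigma)$ with values in $[0,1]$, equal to $1$ near the
compact set $C=\Sigma\cap\supp\chi$. There is a collar
$$N=\bigl\{(x,s):|x|<3/2,\ s\in\Sigma_0\bigr\}\subseteq U',$$
where $\Sigma_0$ is an open neighbourhood of $\supp\rho$ in $\Sigma$. On $N$
the data $E,a,\ell,\chi$ are independent of $x$, and $a\perp\ell$. The normal
coordinate $x$ and the vector $d$ are defined locally, up to a simultaneous
change of sign.

\emph{(iii)} There is a smooth unit section $\hat d$ of $\ell$ over
$U'\setminus\Sigma$, with $\langle a,\hat d\rangle\geq0$, such that
$\hat d=\sgn(x)d$ on $N\setminus\Sigma$.
\end{lem}
\begin{proof}
Start from $(a,\pm b)$ with $|a|^2+|b|^2=1$. Put $U'=\{|b|>1/4\}$. Replace
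$|b|$ by a smooth $\chi$ which has compact support in $U'$ and is positive
where $|b|\geq1/2$. Approximate $a$ and the line field by smooth ones. After
a small generic perturbation of $a$, its projection to $\ell$ is transverse
to the zero section. Rescale $a$ by a positive function to obtain (i).

Let $\Sigma$ be the zero set of this projection. Off $\Sigma$, let $\hat d$ be
the unit vector of $\ell$ with $\langle a,\hat d\rangle>0$. Take a tubular
neighbourhood $|x|<2$ of a relatively compact open subset of $\Sigma$
containing $C$, so thin that $x$ has the sign of $\langle a,d\rangle$. Choose
$\rho$ with support in that subset.

Let $\psi$ be a smooth function with values in $[0,1]$, even in $x$, with
compact support in the tube, and equal to $1$ when $|x|\leq3/2$ and $s$ is
near $\supp\rho$. The map $(x,s)\mapsto(x(1-\psi),s)$, extended by the
identity, is homotopic to the identity of $M$. Pull back $E,a,\ell,\chi$
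along it, and put $\hat d=\sgn(x)d$ in the tube. This gives (ii) and (iii).
\end{proof}

On $N$ we write $m=a$ and $z=\chi d$. These depend only on $s$, and
\begin{equation}\label{mz}
m\perp z,\qquad |m|=1\ \text{ near }\{z=0\},\qquad
\rho=1\ \text{ wherever } z\neq0 .
\end{equation}
The section $\nu=a+\chi\hat d$ is smooth on $M\setminus C$. It does not
vanish, because $\langle a,\hat d\rangle\geq0$. On $N$ it equals $m+z$ for
$x>0$ and $m-z$ for $x<0$. Put $n=\nu/|\nu|$.

The \emph{wall} is the open set $D=\{|x|<1,\ \rho(s)>0\}$, which contains $C$.
Outside $D$ we shall use the central solution defined by $n$.

\subsection{The Wall}

Fix an odd increasing diffeomorphism $x\mapsto t$ of $(-1,1)$ onto $\R$ such
that
\begin{equation}\label{tx}
t=\exp\exp\frac1{1-x}\qquad\text{for $x$ near }1 .
\end{equation}
Fix a smooth odd nondecreasing function $\gamma$ with $\gamma(t)=t$ for
$|t|\leq1/2$ and $\gamma(t)=1$ for $t\geq1$. On the part $N_1=\{|x|<1\}$ of
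the collar we use the coordinates $y=(t,s)$, and put
$$\Phi=\gamma(t)m+z,\qquad r=\sqrt{t^2+|z|^2}.$$
By \eqref{mz}, both vanish exactly on the \emph{monopole locus}
$\Lambda=\{t=0,\ z=0\}$. Off $\Lambda$ we define
\begin{equation}\label{sheets}
t_\pm=t\cosh(\rho h)\pm r\sinh(\rho h),\qquad y_\pm=(t_\pm,s),\qquad
w_\pm=\cosh h\pm\frac tr\sinh h .
\end{equation}
If $z\neq0$, then $\rho=1$, and on writing $t=|z|\sinh\theta$ we get
\begin{equation}\label{theta}
t_\pm=|z|\sinh(\theta\pm h),\qquad
w_\pm=\frac{\cosh(\theta\pm h)}{\cosh\theta}.
\end{equation}
If $z=0$, then $t_\pm=te^{\pm\rho h\sgn t}$ and $w_\pm=e^{\pm h\sgn t}$. In
both cases the segment from $y_-$ to $y_+$ avoids $\Lambda$, and
\begin{equation}\label{balance}
(y_+)_-=y=(y_-)_+,\qquad w_\pm(y)\,w_\mp(y_\pm)=1,\qquad w_++w_-=\delta .
\end{equation}

Let $\Pi_\pm$ be the projections onto the positive and negative eigenlines of
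$\Phi$. Along each $t$-interval avoiding $\Lambda$, choose unit eigenvectors
$v_\pm$ with
$$v_+\otimes v_--v_-\otimes v_+=\epsilon,\qquad
\langle v_\pm,\partial_tv_\pm\rangle=0 .$$
They are unique up to $v_\pm\mapsto\zeta^{\pm1}v_\pm$, with $\zeta$ a
unimodular number independent of $t$. Locally they may be chosen smooth in
$s$. On $N_1\setminus\Lambda$ we define
\begin{align}
\varphi(f)(y)&=f(y_+)\Pi_+(y)+f(y_-)\Pi_-(y),\label{phi}\\
R(y)&=\sqrt{w_-}\;v_+(y_-)\otimes v_-(y)-\sqrt{w_+}\;v_-(y_+)\otimes v_+(y),
\label{R}
\end{align}
where the weights are evaluated at $y$. On $\Lambda$ we put $\varphi(f)=f$
and $R=R_m$. Outside $N_1$ we put $\varphi(f)=f$ and $R=R_n$.

These formulas do not depend on $\zeta$. They are also unchanged by the
substitution $(x,d)\mapsto(-x,-d)$, which reverses $\Phi$, exchanges the
subscripts $\pm$ in $y_\pm$ and $w_\pm$, and replaces $(v_+,v_-)$ by
$(v_-,-v_+)$. Thus they make sense even if $\Sigma$ is one-sided.

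\begin{lem}\label{lem:local}
Let $m\perp z$ and $|m|=1$, and suppose that $\Phi=tm+z$ along the segment
from $y_-$ to $y_+$. Then \eqref{phi} and \eqref{R} take the form
\begin{equation}\label{linear}
\varphi(f)=f(A,s),\quad A=t\cosh(\rho h)+\sinh(\rho h)(tm+z),\qquad R=R_m ,
\end{equation}
where $f(\cdot,s)$ is applied to the Hermitian matrix $A$ by functional
calculus. The identity $R=R_m$ holds at all points of $N_1$ with $z=0$.
\end{lem}
\begin{proof}
The eigenvalues of $\Phi$ are $\pm r$, so those of $A$ are $t_\pm$. This gives
the formula for $\varphi$.

Choose a special unitary basis $v_1,v_2$ with $m=\operatorname{diag}(1,-1)$
and $z=|z|\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Suppose
that $z=0$. For $t>0$ we have $(v_+,v_-)=(v_1,v_2)$ and $w_+=e^h$. For $t<0$
we have $(v_+,v_-)=(v_2,-v_1)$ and $w_+=e^{-h}$. In both cases \eqref{R}
is \eqref{Rn}.

Suppose that $z\neq0$. We may take
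$$v_+=\frac{(e^{\theta/2},\,e^{-\theta/2})}{\sqrt{2\cosh\theta}},\qquad
v_-=\frac{(-e^{-\theta/2},\,e^{\theta/2})}{\sqrt{2\cosh\theta}} .$$
By \eqref{theta},
\begin{align*}
2\cosh\theta\cdot R={}&\bigl(e^{(\theta-h)/2},\,e^{-(\theta-h)/2}\bigr)
\otimes\bigl(-e^{-\theta/2},\,e^{\theta/2}\bigr)\\
&-\bigl(-e^{-(\theta+h)/2},\,e^{(\theta+h)/2}\bigr)
\otimes\bigl(e^{\theta/2},\,e^{-\theta/2}\bigr).
\end{align*}
The coefficients of $v_1\otimes v_1$ and $v_2\otimes v_2$ on the right vanish.
Those of $v_1\otimes v_2$ and $v_2\otimes v_1$ are $2e^{-h/2}\cosh\theta$ and
$-2e^{h/2}\cosh\theta$. Hence $R=R_m$.
\end{proof}

In particular, at points of $N_1$ with $\rho=0$ we have $\varphi(f)=f$ and
$R=R_m=R_n$. So $(\varphi,R)$ is the central solution everywhere outside $D$.

\begin{pro}\label{pro:def}
The pair $(\varphi,R)$ is a deformation of $E$.
\end{pro}
\begin{proof}
At each point $\varphi$ is a unital $*$-homomorphism. We first show that
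$\varphi(f)$, and $R$ regarded as a section of $E\otimes E$, are smooth
jointly in $y$ and $h$. Let $h$ range over a compact set. Smoothness is clear
away from $\Lambda$ and from the ends $x=\pm1$ of $N_1$.

Near a point of $\Lambda$ we have $|m|=1$, and $t$ and $t_\pm$ are small.
Hence \eqref{linear} holds there, and it holds on $\Lambda$ as well. The
section $R_m$ is smooth. So is $f(A,s)$: after a cutoff in $t$ it equals
$\int\hat f(\kappa,s)e^{i\kappa A}\,d\kappa$, where $\hat f$ is the Fourier
transform in $t$, and $A$ is smooth.

Near $x=1$ we have $\Phi=m+z=\nu$, so $\Pi_\pm$ and $v_\pm$ do not depend on
$t$. Moreover $t_\pm=k_\pm t$, where
$$k_\pm=\cosh(\rho h)\pm\sinh(\rho h)\sqrt{1+|z|^2t^{-2}} .$$
The functions $k_\pm$ and $w_\pm$ are smooth and positive in $(1/t,s,h)$ near
$1/t=0$, and $w_\pm=e^{\pm h}$ at $1/t=0$. By \eqref{tx}, $1/t$ vanishes to
infinite order at $x=1$. So $R-R_n$ does too. Put $\lambda=1/(1-x)$. The value
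of this coordinate at $y_\pm$ is
$$\lambda_\pm=\lambda+\log\bigl(1+e^{-\lambda}\log k_\pm\bigr).$$
Hence $x_\pm-x=1/\lambda-1/\lambda_\pm$ vanishes to infinite order at $x=1$,
and so does $\varphi(f)-f$. The end $x=-1$ follows by the symmetry
$(x,d)\mapsto(-x,-d)$.

The points $y_\pm$ lie on the same normal segment as $y$, and $E$ is constant
along it. Thus \eqref{fibre} identifies $(X\otimes X)_y$ with
$E_y\otimes E_y$. This identification is smooth: if $\xi_1,\xi_2$ is a frame
of $E$ independent of $x$, then the smooth frame $\xi_i\otimes\xi_j$ of
$X\otimes X$ has the values $\xi_i(y)\otimes\xi_j(y)$. So $R$ is a smooth
section of $X\otimes X$.

It remains to check the equations. At $h=0$ we have $\varphi(f)=f$ and
$R=\epsilon$. Let $h>0$. By continuity it suffices to work on a dense set, and
outside $D$ the solution is central. So let $y\in D\setminus\Lambda$. Then
$y_+\neq y_-$, the space $E(y_\pm,y)$ is spanned by $v_\pm(y)$, and
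$E(y,y_\pm)$ is spanned by $v_\mp(y_\pm)$. Hence \eqref{sol1} follows from
\eqref{R} and \eqref{balance}. Further,
\begin{align*}
R(y_-,y)&=\sqrt{w_-(y)}\;v_+(y_-)\otimes v_-(y),\\
R(y,y_-)&=-\sqrt{w_+(y_-)}\;v_-(y)\otimes v_+(y_-).
\end{align*}
Since $w_-(y)w_+(y_-)=1$, equation \eqref{sol2} holds for $\xi=v_-(y)$. The
case $\xi=v_+(y)$ is the same.
\end{proof}

\begin{lem}\label{lem:class}
For each $h>0$ the characteristic section of $(\varphi,R)$ is $\sigma$.
\end{lem}
\begin{proof}
Here $Z=(M\setminus D)\cup\Lambda$. On $D\setminus\Lambda$ the line field is
spanned by $\Phi$. By \eqref{Rn}, $n_Z=n$ off $D$ and $n_Z=m$ on $\Lambda$.

Let $\beta\geq0$ be a continuous function which is positive exactly on $D$.
Let $a'$ be $\nu$ off $D$ and $m+\gamma(t)z$ on $D$. Then $a'$ is continuous,
and $(a',\pm\beta\Phi)$ represents the characteristic section.

We apply three linear homotopies. First replace $\Phi=\gamma(t)m+z$ by $z$. No
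common zero appears, since $a'=0$ forces $y\in D$ and $m=0$, and then
$z\neq0$. Next replace $\beta z=\beta\chi d$ by $\chi d$. Finally replace $a'$
by $a$. In the last two steps no common zero appears, because $a'=a\neq0$
wherever $\chi=0$. The result is $(a,\pm\chi d)$.
\end{proof}

\subsection{The Realization Theorem}

\begin{thm}\label{thm:main}
For an $SU(2)$-vector bundle $E$ over a closed manifold $M$, the following
are equivalent.

\emph{(i)} For some $q\in(0,1)$, $E$ is isomorphic to the fundamental
associated vector bundle of a quantum principal $SU_q(2)$-bundle over $M$.

\emph{(ii)} The bundle $Y(E)$ has a section. In other words, $M=U\cup U'$ with
$U$ and $U'$ open, and the structure group reduces to the maximal torus over
$U$ and to its normalizer over $U'$.

\emph{(iii)} The bundle $E$ has a deformation. In particular, for every
$q\in(0,1)$ there is a quantum principal $SU_q(2)$-bundle over $M$ whose
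associated vector bundles are the symmetric powers of $E$.

\smallskip
Moreover, for each $q\in(0,1)$, every homotopy class of sections of $Y(E)$ is
the characteristic section of such a bundle.
\end{thm}
\begin{proof}
Any two Hermitian metrics on $E$ are isomorphic. So (i) implies (ii), by
Section 3. Proposition~\ref{pro:def} shows that (ii) gives a deformation, and
Proposition~\ref{pro:tannaka} and Lemma~\ref{lem:assoc} give the rest of (iii).
Clearly (iii) implies (i). The last assertion is Lemma~\ref{lem:class}.
\end{proof}

\section{Existence \& Non-Existence}

The space $Y\cong\Sigma^3\RP^2$ is simply connected. Its only reduced integral
homology group is $\Z/2$, in degree four. Hence $Y$ is $3$-connected,
$\pi_4(Y)=\Z/2$, and all its homotopy groups are finite $2$-groups.

\begin{lem}\label{lem:null}
The quotient map $S^5\to Y$, $(a,b)\mapsto(a,\pm b)$, is null-homotopic.
\end{lem}
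\begin{proof}
This map is the triple suspension of the covering $S^2\to\RP^2$. It is
therefore the attaching map of the top cell of $\Sigma^3\RP^3$. The manifold
$\RP^3$ of orthonormal pairs in $\R^3$ is a regular level set in $\R^6$, so
its normal bundle is trivial. The Pontryagin--Thom collapse gives a map
$S^6\to\Sigma^3\RP^3$ of degree $\pm1$ on the top cell. By the relative
Hurewicz theorem this map represents a generator of
$\pi_6(\Sigma^3\RP^3,Y)\cong\Z$. The generator thus comes from the absolute
homotopy group, and its boundary vanishes.
\end{proof}

\begin{thm}\label{thm:eleven}
Every $SU(2)$-vector bundle over a closed manifold of dimension at most $11$,
or over a sphere of any dimension, has a deformation.
\end{thm}
\begin{proof}
A sphere is a union of two contractible open sets, so condition (ii) of
Theorem~\ref{thm:main} holds for it.

In dimension at most $11$ every bundle is pulled back from the Hopf bundle
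over $\HP^2=S^4\cup e^8$. So it suffices to find a section for the Hopf
bundle. The unit sphere bundle of $\fa\oplus\fa$ has fibre $S^5$, and hence
has a section over $S^4$. The obstruction to extending it over the $8$-cell
is an element of $\pi_7(S^5)$. Project this section to $Y(E)$. The obstruction
to extending the projected section is the image of that element in
$\pi_7(Y)$. It vanishes by Lemma~\ref{lem:null}.
\end{proof}

Some restriction on the dimension is necessary. We use the generalized
Sullivan conjecture, proved in \cite{Ca,L}, in the following form. If $Q$ is
a finite $2$-group and $Y$ is a finite $Q$-complex, then the natural map
$(Y^Q)^\wedge_2\to(Y^\wedge_2)^{hQ}$ is a weak equivalence.

\begin{thm}\label{thm:no}
For all sufficiently large $k$, the Hopf bundle over $\HP^k$ is not the
fundamental associated vector bundle of any quantum principal
$SU_q(2)$-bundle with $0<q<1$.
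\end{thm}
\begin{proof}
Sections restrict to smaller projective spaces. So if the statement fails,
then $Y(E)$ has a section over every $\HP^k$. The homotopy groups of $Y$ are
finite, so for each $k$ there are finitely many homotopy classes of sections.
K\"onig's lemma gives a compatible sequence of classes, and homotopy extension
gives a section over $\HP^\infty$. This is an $SU(2)$-equivariant map
$f\colon ESU(2)\to Y$.

Let $Q\subset SU(2)$ be the quaternion group of order eight. It fixes no
nonzero vector of $\R^3$, and it preserves exactly three lines, the coordinate
axes. Hence $Y^Q$ consists of three points. The space $Y$ is $2$-complete, so
by the result quoted above the map
$$Y^Q\longrightarrow\operatorname{Map}_Q\bigl(ESU(2),Y\bigr)$$
is a bijection on path components.

The normalizer of $Q$ acts on both sides, on the right by conjugation, and the
map is equivariant. The point $f$ is fixed by this action. But the normalizer
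contains an element which permutes the three axes cyclically, and which
therefore preserves no component. This is a contradiction.
\end{proof}

Finally, we pass to other structure groups. Let $G$ be a compact simply
connected simple Lie group and $G_q$ its Drinfeld--Jimbo deformation. The
irreducible representations of both are labelled by dominant weights.

\begin{thm}\label{thm:G}
Let $P$ be a classical principal $G$-bundle over a closed manifold $M$ of
dimension at most $4$, and let $0<q<1$. There is a quantum principal
$G_q$-bundle over $M$ whose associated vector bundles are isomorphic to the
corresponding associated vector bundles of $P$.
\end{thm}
\begin{proof}
Let $SU(2)\subseteq G$ be the subgroup of a long simple root. We have
$\pi_2(G)=0$, and the inclusion is an isomorphism on $\pi_3$; see
\cite[Section 8]{AHS}. So $G/SU(2)$ is $3$-connected, and $P$ reduces to
$SU(2)$. By Theorem~\ref{thm:eleven} the reduced bundle has a deformation.

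The same root gives a quantum subgroup $SU_{q'}(2)\subseteq G_q$, where $q'$
is a positive power of $q$. Compose the restriction functor
$\Rep G_q\to\Rep SU_{q'}(2)$ with the functor given by the deformation, and
apply Proposition~\ref{pro:tannaka}. The branching multiplicities are
determined by weights, so they are the classical ones. Now apply
Lemma~\ref{lem:assoc}.
\end{proof}

\section{Examples \& Remarks}

\subsection{Instanton Bundles in Closed Form}

Over $S^4$ the cutoff functions can be avoided. Write $S^4$ as the space of
rays in $\R\times\C\times\C$, with homogeneous coordinates $(t,z,z')$. On the
trivial bundle $\C^2$ put
$$\Phi=\begin{pmatrix}t&\bar z\\ z&-t\end{pmatrix},\qquad
\varphi(f)=f(t\cosh h+\Phi\sinh h,\,z,\,z'),\qquad R=R_m,$$
where $m=\operatorname{diag}(1,-1)$. By Lemma~\ref{lem:local}, off the circle
$\Lambda=\{t=z=0\}$ this is given by \eqref{phi} and \eqref{R} with $\rho=1$.
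So it is a $q$-solution, by the computation in Proposition~\ref{pro:def}.

Fix $k\in\Z$. Use this solution over $U_1=S^4\setminus\Lambda$. Over
$U_2=\{z'\neq0\}$ use the same formulas with $z$ replaced by $\zeta^kz$ in
$\Phi$, where $\zeta=z'/|z'|$. Both open sets are invariant under
$y\mapsto y_\pm$. On their intersection put
$$g=\begin{pmatrix}\zeta^{-k/2}&0\\0&\zeta^{k/2}\end{pmatrix}
\bigl(\zeta^{k/2}\Pi_++\zeta^{-k/2}\Pi_-\bigr).$$
This is a single-valued map to $SU(2)$. Since $\zeta$ does not depend on $t$,
it carries the frames $v_\pm$ of the first solution to frames of the same kind
for the second. Thus it intertwines \eqref{phi} and \eqref{R}, and the two
solutions glue to a real-analytic one.

We have $U_1\cap U_2\simeq S^1\times S^2$. After the substitution
$\zeta=e^{2i\tau}$, the first factor of $g$ has degree $0$. The second becomes
$\exp(ik\tau\Phi/|\Phi|)$, which has degree $\pm2k$. So $g$ has degree $\pm k$,
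and the instanton number is $\pm k$. For $|k|=1$ we obtain a quantum
seven-sphere with a free action of $SU_q(2)$, whose orbit space is the
classical $S^4$.

\subsection{A Purely Quantum Charge}

\begin{pro}
For each $q\in(0,1)$ there is a quantum principal $SU_q(2)$-bundle over $S^4$
whose associated vector bundles are all trivial, but which is not concordant
to any bundle with central base algebra. In particular, it is not concordant
to the trivial bundle.
\end{pro}
\begin{proof}
Apply Theorem~\ref{thm:main} to the trivial bundle $E$ and the nonzero element
of $\pi_4(Y)$. Given a concordance, extend the trivialization of $E$ over
$S^4\times[0,1]$. If the base algebra is central at the other end, the
characteristic section there takes values in $S^2\subset S^2*\RP^2$. This
sphere is contractible in the join, which is a contradiction.
\end{proof}

\subsection{Relations with Earlier Work}

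The description of $SU_q(2)$-actions by the equations
\eqref{sol1}--\eqref{sol2} and by weights is due, over a discrete set, to
De~Commer and Yamashita \cite{DY}. For fixed $z\neq0$, the weights
\eqref{theta} are those of the nonstandard Podle\'s spheres in their
classification. The same weights underlie dynamical quantum $SU(2)$ in
\cite{DT}. The matrix $A$ in \eqref{linear} is the image, in the fundamental
representation, of one of Koornwinder's twisted primitive elements \cite{K}.
What is added here is that these structures fit together smoothly through
$z=0$, that they can be glued over a manifold, and that the resulting
topological condition is both necessary and sufficient.

In Subsection 6.1 the instanton number is carried by a twisted monopole loop.
This is a familiar picture for classical gauge fields in an abelian gauge;
see \cite{J}. The use of finite subgroups and their normalizers in
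Theorem~\ref{thm:no} follows the method of \cite{JMO}.

\subsection{Limitations}

The word instanton refers here only to the topological type of a bundle. We
have not constructed regular connections in the sense of \cite{D2}, nor
considered field equations. We do not know the least dimension in which an
obstruction occurs, and we do not claim that the characteristic section is a
complete concordance invariant. For groups of higher rank we have an existence
theorem in dimensions at most four, but no criterion in general.

\appendix
\section{Bundles and Tensor Functors}

We prove Proposition~\ref{pro:tannaka}. To match \cite{N} we use a left
coaction $\vartheta$. This is harmless, since the quantum groups considered
above are isomorphic to their opposites.

For a unitary representation $\alpha=(\alpha_{ij})$, let $X_\alpha$ be the
space of columns $\xi=(b_i)$ in $\B$ with
$\vartheta(b_i)=\sum_j\alpha_{ij}\otimes b_j$. Put
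$\langle\xi,\eta\rangle=\xi^*\eta\in\V$. Multiplication in $\B$ gives
isometries $X_\alpha\otimes X_{\alpha'}\to X_{\alpha\otimes\alpha'}$.
Decomposing into multiplets as in \cite[Appendix B]{D2}, one sees that the
surjectivity condition in the definition of a bundle is equivalent to the
existence, for each $\alpha$, of $\xi_k,\eta_k\in X_\alpha$ with
\begin{equation}\label{frame}
\sum_k\xi_k\eta_k^*=1
\end{equation}
as a matrix over $\B$.

Suppose that $\B$ is a bundle. By \eqref{frame}, $X_\alpha$ is a finitely
generated projective right module, its form is nondegenerate, and the above
isometries are onto. Positivity of the bundle makes the form a Hermitian
metric. So $\alpha\mapsto X_\alpha$ is a unitary tensor functor to smooth
bimodules.

Conversely, let such a functor be given, and pass to continuous sections.
The construction of \cite[Section 2]{N} makes
$\bigoplus_\alpha\overline{H}_\alpha\otimes X_\alpha$, summed over the
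irreducible representations, into a $*$-algebra. This algebra carries a
coaction with fixed-point algebra $C(M)$, its Haar average is positive, and
its associated functor is the given one. The product is defined by the tensor
structure. The involution is defined by contraction with the images of the
duality morphisms. Both operations preserve smooth sections, so the smooth
sections form a $*$-subalgebra $\B$ with fixed-point algebra $\V$.

Choose $\xi_k\in X_\alpha$ with $\sum_k\xi_k\langle\xi_k,\cdot\rangle=1$. The
map $X_\alpha\otimes X_{\bar\alpha}\to X_{\alpha\otimes\bar\alpha}$ is onto,
so the matrix $\sum_k\xi_k\xi_k^*$, acting on the first index, fixes every
element of $X_{\alpha\otimes\bar\alpha}$. The image of the duality morphism is
such an element, and it is an invertible scalar matrix. Hence \eqref{frame}
holds with $\eta_k=\xi_k$, and $\B$ is a quantum principal bundle. \qed

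\end{document}
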